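\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of the Degrees of Freedom Upper Bound for the MIMO Multi-way Relay Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the upper bound of Tian and Yener on the degrees of freedom (DoF) of the $L$-cluster, $K$-user MIMO multi-way relay channel. The central part of the bound states that a relay with $N$ antennas supports at most $2N$ DoF. Earlier proofs reveal a chosen half of the messages through a genie, recover the other half user by user, and then exchange the two halves. Here, a single inequality is written for each user and summed. The factor $2$ appears because every message involves two users, as in Shearer's entropy inequality. The complete bound is obtained, for arbitrary antenna numbers and for encoders that adapt to their past received signals.
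\end{abstract}

\section{Introduction}
In the multi-way relay channel \cite{Multiway}, groups of users exchange messages and all of their traffic passes through one relay. The smallest instance is the two-way relay channel, where the relay can serve both users in one signal dimension by forwarding the sum of their symbols. Signal space alignment \cite{LLC} carries this idea over to more users. It is natural to ask whether a dimension at the relay can ever carry more than two data streams.

Tian and Yener \cite{TY} have shown that it cannot. Their main result, \cite[Theorem 1]{TY}, bounds the degrees of freedom (DoF) of the $L$-cluster $K$-user channel by the minimum of three terms. Two of them are cut-set bounds that involve the antennas at the users. The third is $2N$, where $N$ is the number of antennas at the relay. This theorem supplies the converse for each of the optimal DoF results in \cite{TY}.

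The proofs of the $2N$ bound that we are aware of rely on genie information. References \cite{CSA,COS3} have developed genie-aided bounds for three users. Reference \cite{TY} has treated the general case with $K-1$ successive decoding steps, carried out first at user $1$ and then at user $K$. Reference \cite{COS} has applied the argument to every permutation of the users. References \cite{Wang,LT1} have placed the genie at the relay and expressed the successive steps through the chain rule. In each case one selects an acyclic set of messages and shows that it can be decoded from the rest, as in the acyclic subgraph bound of index coding \cite{BBJK,NTZ}.

In this work, we prove the theorem with no genie information and no successive decoding. Once the downlink signals are known, the messages that a user sends determine the messages that it receives. The two sets together therefore have no more entropy than the first set alone. Adding this statement over the users counts every message twice on one side and once on the other. Hence the downlink must carry at least half of the total message entropy, which is the $2N$ bound.

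The summation is an instance of Shearer's inequality \cite{CGFS}, and we include its short chain rule proof, which is due to Llewellyn and Radhakrishnan \cite{Rad,Samotij}. A conditional form of the inequality also appears in a recent converse for secure summation \cite{Sun}. Our contribution is its application to the messages incident to each user of the multi-way relay channel. For the other two terms, we write out the standard cut-set argument \cite{CT}.

Section \ref{sec:model} sets up the model. Section \ref{sec:bound} proves the bound and compares the proof with earlier ones. Section \ref{sec:conclusion} concludes the paper. A routine estimate for Gaussian channels is proved in the Appendix.

\section{Channel Model}\label{sec:model}
We use the model of \cite{TY}. There are $L$ clusters of $K\ge 2$ users and a relay with $N$ antennas. User $k$ of cluster $l$ is denoted by $u=(k,l)$ and has $M_u=M_k^l$ antennas, where $M_1^l\ge\cdots\ge M_K^l$.

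Every user has a separate message for each other user in its cluster. The messages are independent, and a message of rate $R$ is uniform over $\lceil 2^{nR}\rceil$ values, where $n$ is the block length. We write $\cW$ for the set of all messages, $\cW^l$ for those of cluster $l$, $\cA_u$ for those sent by user $u$, and $\cB_u$ for those intended for user $u$.

The nodes are full duplex. At time $t$, the relay and user $u$ receive
\begin{align}
{\bf Y}_R(t)&=\sum_{v}{\bf H}_{Rv}(t){\bf X}_v(t)+{\bf Z}_R(t),\\
{\bf Y}_u(t)&={\bf H}_{uR}(t){\bf X}_R(t)+{\bf Z}_u(t),
\end{align}
where the noise entries are i.i.d.\ $\mathcal{CN}(0,1)$ and independent of the messages. The vector ${\bf Y}(t)$ stacks the signals ${\bf Y}_u(t)$ of all users, and a superscript $t$ denotes a sequence up to time $t$. The encoders are
\begin{equation}
{\bf X}_u(t)=f_{u,t}(\cA_u,{\bf Y}_u^{t-1}),\qquad {\bf X}_R(t)=f_{R,t}({\bf Y}_R^{t-1}),\label{eq:enc}
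\end{equation}
and every transmitted signal satisfies $E\|{\bf X}(t)\|^2\le P$. User $u$ estimates $\cB_u$ from $(\cA_u,{\bf Y}_u^n)$.

A rate tuple is achievable if the probability $P_e^n$ that some estimate is wrong can be made to vanish as $n\to\infty$. With $R_{\Sigma}(P)$ denoting the supremum of the achievable sum rates,
\begin{equation}
DoF=\limsup_{P\to\infty}\frac{R_{\Sigma}(P)}{\log P}.
\end{equation}
Logarithms are to base $2$.

The channel matrices may be fixed or random, and are independent of the messages and the noises. We let all nodes know them in advance, which can only increase the rates, and all information quantities are conditioned on them. Let $\beta(t)$ be the sum of the squared magnitudes of all channel coefficients at time $t$. We assume only that
\begin{equation}
\gamma=\limsup_{n\to\infty}\frac1n\sum_{t=1}^nE\log(1+\beta(t))<\infty.\label{eq:gamma}
\end{equation}
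This holds for every constant channel and for all stationary fading with a finite logarithmic moment. Such a condition is implicit in \cite{TY}: for i.i.d.\ coefficients without this moment, the capacity is infinite at every $P>0$.

\section{DoF Upper Bound}\label{sec:bound}
\begin{theorem}\label{thm}
The $L$-cluster $K$-user MIMO multi-way relay channel satisfies
\begin{equation}
DoF\le D:=\min\left\{2N,\ \sum_{l=1}^L\min\Bigl\{\sum_{k=1}^KM_k^l,\ 2\sum_{k=2}^KM_k^l\Bigr\}\right\}.\label{eq:main}
\end{equation}
In particular, as stated in \cite[Theorem 1]{TY},
\begin{equation}
DoF\le\min\left\{\sum_{l=1}^L\sum_{k=1}^KM_k^l,\ 2\sum_{l=1}^L\sum_{k=2}^KM_k^l,\ 2N\right\}.
\end{equation}
\end{theorem}

The cluster-wise form \eqref{eq:main} is the one used in the proof of \cite[Theorem 3]{TY}. The following lemma records the familiar fact that a Gaussian channel of rank $r$ has at most $r$ DoF, even with feedback. Let
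\begin{equation}
c=n\log(1+P)+\sum_{t=1}^nE\log(1+\beta(t)).
\end{equation}

\begin{lemma}\label{lma}
Let $\cV\subseteq\cW$, let ${\bf S}(t)$ stack the signals received by some of the nodes, and let ${\bf Z}(t)$ stack their noises. Suppose that, for all $t$,
\begin{equation}
{\bf S}(t)={\bf G}(t){\bf X}(t)+{\bf F}(t)+{\bf Z}(t),
\end{equation}
where ${\bf X}(t)$ is the signal sent by one node, ${\bf G}(t)$ is the channel matrix from that node to these receivers, and ${\bf F}(t)$ is a function of $(\cV,{\bf S}^{t-1})$. If every ${\bf G}(t)$ has rank at most $r$, then $I(\cW;{\bf S}^n|\cV)\le rc$.
\end{lemma}
\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm}]
Fix an achievable rate tuple and a sequence of codes with $P_e^n\to0$. By Fano's inequality \cite{CT}, any set of messages has entropy at most $\delta=1+P_e^nH(\cW)=o(n)$ given variables that determine its estimates.

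{\it 1) The relay.} List all messages in any order as $W_1,\dots,W_m$, and let
\[
e_j=H(W_j|W_1,\dots,W_{j-1},{\bf Y}^n),
\]
so that $\sum_je_j=H(\cW|{\bf Y}^n)$. For every user $u$,
\begin{equation}
\sum_{j:\,W_j\in\cA_u\cup\cB_u}e_j\ \le\ H(\cA_u,\cB_u|{\bf Y}^n)\ \le\ H(\cA_u)+\delta.\label{eq:key}
\end{equation}
The first inequality holds because the chain rule expands the middle term into the terms on the left, each with some of its conditioning removed. The second holds because user $u$ estimates $\cB_u$ from $(\cA_u,{\bf Y}_u^n)$.

Now sum \eqref{eq:key} over the users. Each message has one sender and one receiver, so it is counted twice on the left and once on the right:
\begin{equation}
2H(\cW|{\bf Y}^n)\le H(\cW)+LK\delta.\label{eq:half}
\end{equation}
Since $H(\cW|{\bf Y}^n)=H(\cW)-I(\cW;{\bf Y}^n)$, this gives
\begin{equation}
H(\cW)\le 2I(\cW;{\bf Y}^n)+LK\delta\le 2Nc+LK\delta.\label{eq:relay}
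\end{equation}
The last step is {\it Lemma \ref{lma}} with $\cV=\emptyset$, ${\bf X}={\bf X}_R$ and ${\bf F}={\bf 0}$, where ${\bf G}$ has $N$ columns.

{\it 2) The users.} Fix a user $u$ and let $\cV=\cW\setminus\cA_u$. The estimates of $\cB_u$ are determined by $(\cA_u,{\bf Y}_u^n)$, and those of $\cA_u$ by $(\cV,{\bf Y}^n)$. By the independence of the messages, Fano's inequality and {\it Lemma \ref{lma}},
\begin{align}
H(\cB_u)&\le I(\cW;{\bf Y}_u^n|\cA_u)+\delta\le M_uc+\delta,\label{eq:in}\\
H(\cA_u)&\le I(\cW;{\bf Y}_R^n,{\bf Y}^n|\cV)+\delta\le M_uc+\delta.\label{eq:out}
\end{align}
In \eqref{eq:in}, the lemma is used with ${\bf X}={\bf X}_R$ and ${\bf F}={\bf 0}$, and ${\bf G}$ has $M_u$ rows. In \eqref{eq:out}, it is used with ${\bf X}={\bf X}_u$, and ${\bf G}$ has $M_u$ columns. There, ${\bf F}(t)$ is the contribution of all the other transmitters, which by \eqref{eq:enc} is a function of $(\cV,{\bf Y}_R^{t-1},{\bf Y}^{t-1})$.

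Every message of cluster $l$ is sent by one of its $K$ users. It is also sent or received by one of the users $2,\dots,K$. Hence \eqref{eq:in} and \eqref{eq:out} yield
\begin{equation}
H(\cW^l)\le c\,\min\Bigl\{\sum_{k=1}^KM_k^l,\ 2\sum_{k=2}^KM_k^l\Bigr\}+2K\delta.\label{eq:cluster}
\end{equation}

Summing \eqref{eq:cluster} over $l$ and comparing with \eqref{eq:relay}, we have $H(\cW)\le Dc+o(n)$. Dividing by $n$ and letting $n\to\infty$ bounds the sum rate, so that
\begin{equation}
R_{\Sigma}(P)\le D\bigl(\log(1+P)+\gamma\bigr).
\end{equation}
This proves \eqref{eq:main}.
\end{IEEEproof}

\begin{remark}
The derivation of \eqref{eq:relay} does not use the clusters. It uses only the number of users that each message involves. If every message is instead intended for at least $s\ge1$ users other than its sender, the factor $2$ in \eqref{eq:half} becomes $s+1$. The sum rate, with each message counted once, then has at most $(1+1/s)N$ DoF.
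\end{remark}

\subsection{Comparison with Previous Work}
\begin{itemize}
\item {\it Genie-aided proofs \cite{TY,COS,Wang,LT1}}: These proofs order the users and split the messages into two triangular halves. They show, one user at a time, that one half can be recovered when the other is revealed. They then reverse the order or appeal to symmetry. All of this is replaced by \eqref{eq:key} and its sum. No message is revealed, no decoder uses the output of another, and the order of the list is immaterial. The genie-aided proofs do bound each half separately, which is needed for the DoF region in \cite{COS} but not for {\it Theorem \ref{thm}}.

\item {\it Cut-set arguments}: Reference \cite[Lemma 1]{LT2} has stated the $2N$ bound as a consequence of the cut-set theorem, by adding the two cuts between the relay and the set of all users. These cuts separate no sender from its receiver, and in fact the cut-set constraints do not imply the bound. Take $L=1$ and $K=3$, with $N$ antennas at every node and full rank channels, and assign $N/2$ DoF to each of the six messages. Any cut that splits the users has rank $N$ and is crossed by two messages in each direction. All cut-set constraints are thus met with a total of $3N$.

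\item {\it Adaptive encoders}: The proofs in \cite{TY,COS} pass through the mutual information between ${\bf X}_R^n$ and the downlink outputs. Under \eqref{eq:enc}, ${\bf X}_R^n$ may depend on past downlink noise, so that step needs additional care. {\it Lemma \ref{lma}} bounds $I(\cW;{\bf Y}^n)$ one channel use at a time and covers this case directly.
\end{itemize}

\section{Conclusion}\label{sec:conclusion}
We have proved the DoF upper bound of \cite{TY} from the chain rule, Fano's inequality and the maximum entropy property of the Gaussian distribution. The $2N$ term follows by counting each message at its two endpoints. The transmission schemes of \cite{TY} were not revisited, and {\it Theorem \ref{thm}} provides all of the upper bounds against which they are compared.

\appendices
\section{Proof of Lemma \ref{lma}}
Condition on the channel matrices, and let ${\bf Q}(t)=E[{\bf X}(t){\bf X}(t)^\dagger]$ and $p(t)={\rm tr}\,{\bf Q}(t)$ under this conditioning. By \eqref{eq:enc}, the noise ${\bf Z}(t)$ is independent of $(\cW,{\bf S}^{t-1},{\bf X}(t))$. Therefore
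\begin{align}
I(\cW;{\bf S}(t)|\cV,{\bf S}^{t-1})
&\le h({\bf S}(t)|\cV,{\bf S}^{t-1})-h({\bf S}(t)|\cW,{\bf S}^{t-1},{\bf X}(t))\label{eq:a1}\\
&\le h({\bf G}(t){\bf X}(t)+{\bf Z}(t))-h({\bf Z}(t))\label{eq:a2}\\
&\le\log\det\bigl({\bf I}+{\bf G}(t){\bf Q}(t){\bf G}(t)^\dagger\bigr)\label{eq:a3}\\
&\le r\log(1+\beta(t))+r\log(1+p(t)).\label{eq:a4}
\end{align}
Inequalities \eqref{eq:a1} and \eqref{eq:a2} hold because conditioning reduces entropy and ${\bf F}(t)$ is determined by $(\cV,{\bf S}^{t-1})$. Inequality \eqref{eq:a3} uses $h({\bf T})\le\log\det(\pi eE[{\bf T}{\bf T}^\dagger])$, which is valid for any complex random vector ${\bf T}$ with finite second moments \cite{Telatar}. For \eqref{eq:a4}, the matrix ${\bf G}(t){\bf Q}(t){\bf G}(t)^\dagger$ has at most $r$ nonzero eigenvalues, each at most $\beta(t)p(t)$, and $1+\beta p\le(1+\beta)(1+p)$.

Sum over $t$ by the chain rule, and average over the channel matrices. Since $E\log(1+p(t))\le\log(1+P)$ by Jensen's inequality, we obtain $I(\cW;{\bf S}^n|\cV)\le rc$. \hfill$\blacksquare$

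\end{document}
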